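\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\op}{{\rm op}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Optimal ultracontractive bounds]{Degenerate parabolic $p$-Laplacian equations: optimal ultracontractive bounds for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal $L^q$--$L^\infty$ bound for the equation $\partial_tu=v^{-1}\dv(|\sqrt Q\nabla u|^{p-2}Q\nabla u)$, up to constants depending only on $p$ and $q$. The result holds for all $1<p<\infty$ and $1\le q<\infty$, and requires only that $v>0$ and $|Q|^{p/2}$ be locally integrable. We extend the equivalence between power-type bounds and the weighted Sobolev inequality, proved by Cruz-Uribe, Moen and Shao for $p\ge2$, to every $p>1$ and every gain. When $p<2$ and $q>1$, no rate needs to be assumed: all solutions with $L^q$ data become bounded if and only if an inhomogeneous Sobolev inequality with gain $q/(q+p-2)$ holds, and the solution map is then locally Lipschitz from $L^q$ to $L^\infty$. When $p>2$, boundedness is governed by torsion functions, and we show that it is not determined by the Sobolev constants.
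\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the smoothing effect of the equation
\begin{equation}\label{eq}
\begin{cases}
\partial_tu-v^{-1}\dv(|\sqrt Q\nabla u|^{p-2}Q\nabla u)=0,&\text{in }\Omega\times(0,\infty),\\
u(0)=f,&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is open, $1<p<\infty$, $v$ is a weight, and $Q$ is a measurable, symmetric, positive semidefinite matrix function. We write $dv=v\,dx$ and denote the norm of $L^s_v=L^s(\Omega,dv)$ by $\|\cdot\|_s$.

The usual way to bound solutions starts from a Sobolev inequality with gain $\sigma>1$,
\begin{equation}\label{sob}
\|\phi\|_{\sigma p}^p\le M\int_\Omega|\sqrt Q\nabla\phi|^p\,dx,\qquad \phi\in C^{0,1}_c(\Omega).
\end{equation}
Let $\sigma'=\sigma/(\sigma-1)$ and $q_c=\sigma'(2-p)$. If $q\ge1$ and $q>q_c$, then \eqref{sob} leads to the ultracontractive bound
\begin{equation}\label{ultra}
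\|u(t)\|_\infty\le Ct^{-\sigma'/(q-q_c)}\|f\|_q^{q/(q-q_c)}.
\end{equation}
Estimates of this kind have a long history: see \cite{Veron,CG01,Vaz,Porzio,CH}. For $p=2$ the converse is a theorem of Varopoulos \cite{Var}. Grigor'yan \cite{Gri} and Coulhon \cite{Cou} extended the linear theory to other sufficiently regular rates of decay.

For \eqref{eq}, Cruz-Uribe, Moen and Shao \cite{CMS} worked on a bounded domain, with $N\geq 3$, under the assumptions
\begin{equation}\label{cms}
v\in L^1(\Omega),\qquad |\sqrt Q|_\op^p\le v,\qquad |Q^{-1/2}|_\op\in L^{p'}_{loc}(\Omega).
\end{equation}
They proved that \eqref{sob} implies \eqref{ultra}, and that it implies extinction in finite time when $p<2$. For $p\ge2$ they showed that \eqref{sob} and \eqref{ultra} are equivalent \cite[Theorems 2.14, 2.16 and 2.17]{CMS}. On Riemannian manifolds, an equivalence for the singular $p$-Laplacian was obtained by Bonforte and Grillo \cite{BG}, and S\"urig \cite{Sur} recently extended it to doubly nonlinear equations. Specialized to the $p$-Laplacian, the converse in \cite[Theorem 4.1]{Sur} requires $q_c<q<2$. It therefore leaves out the very singular range $\sigma p\le2$.

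These results compare one prescribed rate with one prescribed inequality. We ask instead for the best bound satisfied by a given pair $(Q,v)$. Our main result, Theorem~\ref{thm:main}, answers this up to constants for all $p$ and $q$, without \eqref{cms} and without any Sobolev inequality. In addition, we prove the following.
\begin{itemize}
\item There is a necessary and sufficient condition for all solutions with $L^q_v$ data to become bounded. For $p<2$ and $q>1$ it is a Sobolev inequality (Theorem~\ref{thm:qual}). For $p>2$, two equations can have the same Sobolev constants and opposite behavior (Section~\ref{sec:ex}).
\item For every $p>1$ and $\sigma>1$, inequality \eqref{sob} is equivalent to any single one of a family of $L^q_v$--$L^r_v$ bounds that includes \eqref{ultra}. If $q_c>1$, it is also equivalent to extinction (Theorem~\ref{thm:equiv}).
\item For $p<2$, the bound \eqref{ultra} improves to a Lipschitz estimate for the difference of two solutions, with the same power of $t$. H\"older estimates for differences are well known when $p\ge2$ \cite{Veron,CG02,CH}. They rest on a strong monotonicity inequality that fails for $p<2$.
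\end{itemize}

Several of our tools are borrowed. We recover Sobolev inequalities by Maz'ya's truncation method, as in \cite{BCLS}. We reduce parabolic estimates to elliptic ones using the time derivative bounds of B\'enilan and Crandall \cite{BC}; the Green function method for the porous medium equation uses them in the same way (see \cite{BE}). When $p=2$ we use a maximal inequality, following the approach of Hermon and Peres \cite{HP} to mixing times.

The paper is arranged as follows. Section~\ref{sec:main} contains the definitions and the main results. Sections~\ref{sec:sob} and~\ref{sec:semi} collect what we need about degenerate Sobolev spaces and the semigroup. In Section~\ref{sec:two} we prove the two-sided bound, and in Section~\ref{sec:lip} we estimate differences of solutions. The equivalences are proved in Section~\ref{sec:equiv}, and Section~\ref{sec:ex} gives three examples.

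\section{Statement of main results}\label{sec:main}

The following is our only standing assumption.

\begin{hypothesis}\label{hyp}
The set $\Omega\subset\R^N$, $N\ge1$, is open and non-empty, and $1<p<\infty$. The weight $v$ is positive a.e., $Q$ is measurable, symmetric and positive semidefinite, and $v,\ |\sqrt Q|_\op^p\in L^1_{loc}(\Omega)$.
\end{hypothesis}

Let $W$ be the closure of $\{(\phi,\sqrt Q\nabla\phi):\phi\in C^{0,1}_c(\Omega)\}$ in $L^2_v\times L^p(\Omega,dx;\R^N)$. Let $V$ be the set of first components of elements of $W$. For $f\in V$, let $Df$ be the field $\xi$ of least $L^p$ norm such that $(f,\xi)\in W$, and put
\[
\cE(f,\phi)=\int_\Omega|Df|^{p-2}Df\cdot D\phi\,dx,\qquad \cE(f)=\cE(f,f).
\]
If $f\in V$, $g\in L^2_v$ and $\cE(f,\phi)=\int g\phi\,dv$ for all $\phi\in V$, we write $f\in\dom A$ and $Af=g$.

\begin{definition}\label{def:sol}
A weak solution of \eqref{eq} is a function $u\in C([0,\infty);L^2_v)\cap W^{1,2}_{loc}((0,\infty);L^2_v)$ such that $u(0)=f$ and, for a.e.\ $t$, $u(t)\in\dom A$ and $\partial_tu+Au=0$.
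\end{definition}

Each $f\in L^2_v$ has a unique weak solution $u(t)=S_tf$, and $S_t$ extends by continuity to $L^q_v$ for $1\le q<\infty$; see Section~\ref{sec:semi}. Under \eqref{cms}, the weak solutions of \cite{CMS} are given by $S_t$; see Remark~\ref{rem:cms}.

\begin{definition}
For $1\le q<\infty$ and $0<m<\infty$, the smoothing time is
\[
T_q(m)=\inf\{t>0:\ \|S_tf\|_\infty\le1\text{ whenever }\|f\|_q^q\le m\}\in[0,\infty].
\]
\end{definition}

This function encodes every $L^q_v$--$L^\infty$ bound. Indeed, by the scaling \eqref{scale} below, for all $a,k>0$,
\begin{equation}\label{dict}
\sup_{\|f\|_q\le a}\|S_tf\|_\infty
\begin{cases}
\le k,&\text{if } t>k^{2-p}\,T_q(a^q/k^q),\\
>k,&\text{if } 0<t<k^{2-p}\,T_q(a^q/k^q).
\end{cases}
\end{equation}
For instance, \eqref{ultra} is equivalent to a bound $T_q(m)\le Cm^{1/\sigma'}$ for all $m$.

We compare $T_q$ with three time-independent quantities. Each is the least non-negative constant in an inequality, and is $\infty$ if no finite constant works.

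First, for $\sigma\ge1$ and $0<m\le\infty$, let $M_\sigma(m)$ be the least $M$ such that
\[
\|f\|_{\sigma p}^p\le M\cE(f)\qquad\text{for all }f\in V\text{ with }v(\{f\ne0\})\le m.
\]
By Fatou's lemma, $M_\sigma(\infty)$ is the best constant in \eqref{sob}.

Second, if $v(E)<\infty$, let $V_E$ consist of the functions in $V$ that vanish a.e.\ outside $E$. We say that \emph{$Aw\le g$ in $E$} if $w$ and $g$ are bounded, non-negative and vanish outside $E$, $w\in V$, and
\[
\cE(w,\phi)\le\int g\phi\,dv\qquad\text{for all }0\le\phi\in V_E.
\]
For $1\le s\le\infty$, let $K_s(m)$ be the least $K$ such that
\[
\|w\|_s^{p-1}\le K\|g\|_s\qquad\text{whenever }Aw\le g\text{ in }E\text{ and }v(E)\le m.
\]
Thus $K_\infty(m)^{1/(p-1)}$ is the supremum of the heights of the torsion functions of sets of measure at most $m$. Here the torsion function is understood as the upper envelope of the subsolutions of $Aw=1$.

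Third, when $p=2$, let $\Gamma(m)$ be the least $\theta$ such that
\begin{equation}\label{gamma}
1+\|w\|_\infty\le e^{\lambda\theta}\big(1+m^{-1/2}\|w\|_2\big)
\end{equation}
whenever $\lambda>0$, $0\le w\in\dom A\cap L^\infty$ and $Aw\le\lambda(1+w)$ a.e.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp}, let $1\le q<\infty$, and define
\[
\Theta_q(m)=
\begin{cases}
m^{(2-p)/q}\,M_{q/(q+p-2)}(m),&p<2,\ q>1,\\
m^{2-p}\,K_1(m),&p<2,\ q=1,\\
\Gamma(m),&p=2,\\
K_\infty(m),&p>2.
\end{cases}
\]
There is a constant $C$, depending only on $p$ and $q$, such that
\begin{equation}\label{main}
C^{-1}\Theta_q(m/C)\le T_q(m)\le C\,\Theta_q(Cm),\qquad 0<m<\infty.
\end{equation}
\end{theorem}

The next result characterizes boundedness when no estimate at all is assumed.

\begin{theorem}\label{thm:qual}
Assume Hypothesis~\ref{hyp} and let $1\le q<\infty$. The following are equivalent:
\begin{itemize}
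\item[(i)] for every $f\in L^q_v$ there exists $t>0$ such that $S_tf\in L^\infty$;
\item[(ii)] $\Theta_q(m)<\infty$ for some $m>0$.
\end{itemize}
If $p<2$, they are equivalent to
\begin{itemize}
\item[(iii)] for every $t>0$, $S_t$ is a locally Lipschitz map from $L^q_v$ to $L^\infty$.
\end{itemize}
If $p<2$ and $q>1$, they are also equivalent to
\begin{itemize}
\item[(iv)] there exists $B<\infty$ such that, with $\sigma=q/(q+p-2)$,
\[
\|f\|_{\sigma p}^p\le B\big(\cE(f)+\|f\|_p^p\big),\qquad f\in V.
\]
\end{itemize}
\end{theorem}

Finally we turn to power rates. Fix $\sigma>1$ and let $q_c=\sigma'(2-p)$. Call $(q,r)\in[1,\infty)\times[1,\infty]$ \emph{admissible} if $q_c<q<r$ or $r<q<q_c$. For such a pair the exponents
\begin{equation}\label{exp}
\beta=\frac{\sigma'(1-q/r)}{q-q_c},\qquad\gamma=\frac{q(1-q_c/r)}{q-q_c}
\end{equation}
are positive and satisfy $\gamma/q-\beta/\sigma'=1/r$.

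\begin{theorem}\label{thm:equiv}
Assume Hypothesis~\ref{hyp} and let $\sigma>1$. The following are equivalent:
\begin{itemize}
\item[(i)] the Sobolev inequality \eqref{sob} holds;
\item[(ii)] for some admissible pair there exists $B<\infty$ such that
\begin{equation}\label{qr}
\|S_tf\|_r\le(B/t)^\beta\|f\|_q^\gamma,\qquad f\in L^q_v,\ t>0;
\end{equation}
\item[(iii)] for every admissible pair there exists $B<\infty$ such that \eqref{qr} holds.
\end{itemize}
If $p<2$, they are equivalent to
\begin{itemize}
\item[(iv)] for some (equivalently, every) admissible pair $(q,\infty)$ there exists $B<\infty$ such that
\begin{equation}\label{lip}
\|S_tf-S_t\tilde f\|_\infty\le(B/t)^\beta\big(\|f\|_q+\|\tilde f\|_q\big)^{\gamma-1}\|f-\tilde f\|_q,\qquad f,\tilde f\in L^q_v,\ t>0.
\end{equation}
\end{itemize}
If $q_c>1$, they are also equivalent to
\begin{itemize}
\item[(v)] for every $f\in L^{q_c}_v$ there exists $t>0$ such that $S_tf=0$.
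\end{itemize}
The best constants $B$ in \eqref{qr} and \eqref{lip} are comparable to $M_\sigma(\infty)$, up to factors depending only on $p,\sigma,q,r$.
\end{theorem}

\begin{remark}
Under \eqref{cms}, the implication from \eqref{sob} to \eqref{qr} with $r=\infty$ is \cite[Theorem 2.14]{CMS}. We prove it again because our hypotheses are weaker. Bounds with $r<q$ are familiar for fast diffusion in $\R^N$ \cite{Vaz}. For (v) with $q_c=2$, compare the Hilbert space theory of extinction in \cite{BB}.
\end{remark}

\begin{remark}
Section~\ref{sec:ex} shows that for $p>2$ the function $\Theta_q$ cannot be replaced by any expression in the constants $M_\sigma(m)$, $\sigma\ge1$. It also shows that the restrictions $q>1$ in Theorem~\ref{thm:qual}(iv) and $q_c>1$ in Theorem~\ref{thm:equiv}(v) are needed. We do not determine the best value of $C$ in \eqref{main}.
\end{remark}

In the proofs, $C$ denotes a constant that depends only on the exponents involved and may change from line to line.

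\section{Degenerate Sobolev spaces}\label{sec:sob}

Under Hypothesis~\ref{hyp} the operator $\sqrt Q\nabla$ need not be closable. We handle this by the standard device of projecting out the gradients of zero (cf.\ \cite{BBS}).

\begin{prop}\label{prop:chain}
The operator $D$ is linear and closed. If $f\in V$ and $c\in\R$, then $Df=0$ a.e.\ on $\{f=c\}$. If $F$ is Lipschitz, is $C^1$ outside a finite set, and $F(0)=0$, then $F(f)\in V$ and $DF(f)=F'(f)Df$. The product rule holds in the algebra $V\cap L^\infty$.
\end{prop}

\begin{proof}
Let $Z=\{\zeta:(0,\zeta)\in W\}$, a closed subspace of $L^p$. Given $\zeta\in Z$, choose $\phi_n\in C^{0,1}_c(\Omega)$ with $\phi_n\to0$ in $L^2_v$ and a.e., and $\sqrt Q\nabla\phi_n\to\zeta$. For $\psi\in C^{0,1}_c(\Omega)$, the sequence $\psi\arctan\phi_n$ shows that $\psi\zeta\in Z$. By bounded a.e.\ approximation, the same holds for all $\psi\in L^\infty$.

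Let $\{\zeta_n\}$ be dense in $Z$, and let $P(x)$ be the orthogonal projection onto the span of $\{\zeta_n(x)\}$. Then $P\zeta=\zeta$ for $\zeta\in Z$. Moreover, $P\xi\in Z$ for every $\xi\in L^p$. Indeed, $\Omega$ splits into countably many measurable sets, on each of which $P\xi$ is a finite combination of the $\zeta_n$ with bounded measurable coefficients. It follows that $Df=(I-P)\xi$ whenever $(f,\xi)\in W$. Hence the graph of $D$ is the closed subspace $\{(f,\xi)\in W:P\xi=0\}$.

If $F$ is $C^1$, passing to an a.e.\ convergent approximating sequence shows that $(F(f),F'(f)Df)\in W$. This is the chain rule for such $F$. Apply it to $F_n(s)=\int_0^s(1-n|y-c|)_+\,dy$. Then $F_n(f)\to0$ in $L^2_v$ and $DF_n(f)\to\chi_{\{f=c\}}Df$ in $L^p$, so the latter field vanishes. The general chain rule now follows by mollifying $F$. The product rule follows by polarization.
\end{proof}

\begin{remark}\label{rem:cms}
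Under \eqref{cms} we have $Z=\{0\}$. Indeed, with $\phi_n$ as above and $\eta\in C_c^\infty(\Omega;\R^N)$,
\[
\int Q^{-1/2}\zeta\cdot\eta\,dx=-\lim_{n\to\infty}\int\arctan\phi_n\,\dv\eta\,dx=0.
\]
By \cite[Proposition 3.6]{CMS}, $C^{0,1}_c(\Omega)$ is dense in the space $\mathring H^{1,p}_Q(\Omega)\cap L^2_v$ used there. So this space is contained in $V$, and $D=\sqrt Q\nabla$ on it. The weak solutions of \cite{CMS} therefore satisfy Definition~\ref{def:sol}.
\end{remark}

We use the truncation method in the following form.

\begin{lem}\label{lem:trunc}
Let $\sigma>1$, $0<m\le\infty$, $B>0$ and $\varepsilon_0=2^{-\sigma p-1}$. Suppose that
\[
v(\{h=1\})\le\varepsilon_0\mu+B\mu^{1/\sigma'}\cE(h)
\]
whenever $h\in V$, $0\le h\le1$, and $\mu=v(\{h>0\})$ is finite and at most $m$. Then $M_\sigma(m)\le CB$.
\end{lem}

\begin{proof}
Let $f\in V$ with $v(\{f\ne0\})\le m$. Replacing $f$ by $\min\{(|f|-1/n)_+,n\}$ and using monotone convergence, we may assume that $f$ is non-negative and bounded and that $v(\{f>0\})<\infty$. For $j\in\mathbb Z$ let
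\[
\mu_j=v(\{f>2^j\}),\qquad h_j=\min\{(2^{-j}f-1)_+,1\}.
\]
Then $X=\sum_j2^{j\sigma p}\mu_j$ is finite and comparable to $\|f\|_{\sigma p}^{\sigma p}$, and $\sum_j2^{jp}\cE(h_j)\le\cE(f)$. By hypothesis,
\[
2^{j\sigma p}\mu_{j+1}\le\varepsilon_02^{j\sigma p}\mu_j+B\,(2^{j\sigma p}\mu_j)^{1/\sigma'}\,2^{jp}\cE(h_j).
\]
Summing over $j$ gives $2\varepsilon_0X\le\varepsilon_0X+BX^{1/\sigma'}\cE(f)$. Hence $X^{1/\sigma}\le\varepsilon_0^{-1}B\cE(f)$.
\end{proof}

\section{Nonlinear semigroup theory}\label{sec:semi}

Extend $\cE/p$ by $+\infty$ to $L^2_v$. This functional is convex and densely defined. It is lower semicontinuous because $D$ is closed and $L^p$ is reflexive, and its subdifferential is $A$.

The theory of gradient flows \cite[Chapter III]{Brezis} gives the following facts. Each $f\in L^2_v$ has a unique weak solution $u(t)=S_tf$, and $u:(0,\infty)\to L^2_v$ is locally Lipschitz. For \emph{every} $t>0$ we have $u(t)\in\dom A$, and $u$ has right derivative $-Au(t)$. If $f\in V$, then $\int_0^\infty\|\partial_tu\|_2^2\,dt\le\cE(f)/p$.

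The last fact gives $\|S_th-h\|_2^2\le t\cE(h)$ for $h\in V$. By Chebyshev's inequality,
\begin{equation}\label{move}
v(\{h=1\})\le v(\{S_th>1/2\})+4t\,\cE(h).
\end{equation}
Uniqueness gives the scaling law
\begin{equation}\label{scale}
S_t(\lambda f)=\lambda S_{|\lambda|^{p-2}t}f,\qquad\lambda\ne0.
\end{equation}

\begin{prop}\label{prop:comp}
For $f,\tilde f\in L^2_v$, $k\ge0$ and $1\le s\le\infty$,
\begin{equation}\label{comp}
\|(S_tf-S_t\tilde f-k)_+\|_s\le\|(f-\tilde f-k)_+\|_s.
\end{equation}
\end{prop}

\begin{proof}
Let $u,\tilde u$ be the two solutions. Let $F$ be non-decreasing and as in Proposition~\ref{prop:chain}, and put $\Phi(y)=\int_0^yF$. Since $\xi\mapsto|\xi|^{p-2}\xi$ is monotone,
\[
\frac d{dt}\int\Phi(u-\tilde u)\,dv=\cE(\tilde u,F(u-\tilde u))-\cE(u,F(u-\tilde u))\le0.
\]
For $s<\infty$, the function $(y-k)_+^s$ is an increasing limit of such functions $\Phi$. For $s=\infty$, apply the case $s=2$ with $k+\|(f-\tilde f-k)_+\|_\infty$ in place of $k$.
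\end{proof}

In particular, $S_t$ preserves order, $|S_tf|\le S_t|f|$, and $S_t$ extends to a contraction semigroup on each $L^q_v$, $1\le q<\infty$. Given $f,\tilde f\in L^q_v$, we can approximate both by multiplying them by the characteristic function of $\{1/n<|f|+|\tilde f|<n\}$. By Fatou's lemma, \eqref{comp} persists for such data, and all the upper bounds below need only be proved for data in $L^1_v\cap L^\infty$.

The next lemma is due to B\'enilan and Crandall \cite{BC}. We include the short proof.

\begin{lem}\label{lem:BC}
Let $p\ne2$, $f\in L^1_v\cap L^\infty$ and $t>0$. Then
\[
\|AS_tf\|_s\le\frac{2\|f\|_s}{|p-2|\,t},\qquad1\le s\le\infty.
\]
If $p>2$ and $f\ge0$, then also $AS_tf\le S_tf/((p-2)t)$ a.e.
\end{lem}

\begin{proof}
For $\lambda>0$ we have $S_{\lambda^{p-2}t}f=\lambda^{-1}S_t(\lambda f)$. Thus \eqref{comp} gives
\[
\|S_{\lambda^{p-2}t}f-S_tf\|_s\le2|1-\lambda^{-1}|\,\|f\|_s.
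\]
If $f\ge0$ and $\lambda>1$, it also gives $S_{\lambda^{p-2}t}f-S_tf\ge(\lambda^{-1}-1)S_tf$. Divide by $(\lambda^{p-2}-1)t$ and let $\lambda^{p-2}\downarrow1$.
\end{proof}

The last lemma of this section lets us pass between solutions and stationary subsolutions.

\begin{lem}\label{lem:sub}
{\rm(a)} Let $0\le u\in\dom A$ with $u,Au\in L^\infty$, let $k>0$, and let $E=\{u>k\}$. Then $A(u-k)_+\le\chi_E(Au)_+$ in $E$.

{\rm(b)} If $Aw\le g$ in $E$, then $\|(w-S_tw)_+\|_s\le t\|g\|_s$ for $s=1$ and $s=\infty$.
\end{lem}

\begin{proof}
(a) If $\phi\in V_E$, then $D\phi=0$ a.e.\ outside $E$. Hence $\cE((u-k)_+,\phi)=\cE(u,\phi)=\int_E\phi\,Au\,dv$.

(b) Let $u(t)=S_tw\ge0$. The function $\phi=(w-u-t\|g\|_\infty)_+$ belongs to $V_E$ and vanishes at $t=0$. Moreover,
\[
\frac12\frac d{dt}\|\phi\|_2^2=\cE(u,\phi)-\|g\|_\infty\int\phi\,dv\le\cE(u,\phi)-\cE(w,\phi)\le0.
\]
This proves the case $s=\infty$. For $s=1$, let $F_n(y)=\min\{ny_+,1\}$ and $\Phi_n(y)=\int_0^yF_n$. Then $F_n(w-u)\in V_E$ and
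\[
\frac d{dt}\int\Phi_n(w-u)\,dv=\cE(u,F_n(w-u))\le\cE(w,F_n(w-u))\le\|g\|_1.
\]
Integrate in time and let $n\to\infty$.
\end{proof}

\section{Two-sided bounds for the smoothing time}\label{sec:two}

This section contains the proof of Theorem~\ref{thm:main}. All the quantities involved are non-decreasing in $m$. In each inequality we may assume that the larger side is finite. To bound $T_q(m)$ from above, it is enough to consider
\begin{equation}\label{data}
0\le f\in L^1_v\cap L^\infty,\qquad\|f\|_q^q\le m.
\end{equation}

\subsection{The case $1<p<2$}
Let $\sigma=q/(q+p-2)$, so that $1/\sigma'=(2-p)/q$. It suffices to prove the four inequalities
\begin{align}
T_q(m)&\le Cm^{1/\sigma'}K_q(2^qm),&&q\ge1,\label{s1}\\
K_q(m)&\le CM_\sigma(m),&&q>1,\label{s2}\\
m^{1/\sigma'}M_\sigma(m)&\le CT_q(2^qm),&&q\ge1,\label{s3}\\
m^{2-p}K_1(m)&\le2^{p-1}T_1(2m).\label{s4}
\end{align}

To prove \eqref{s1}, take $f$ as in \eqref{data} and $K>K_q(2^qm)$. For $j\ge0$ put
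\[
a_j=2^{-j}m^{1/q},\qquad k_j=2^{-j-1},\qquad t_j=\frac{2^p}{2-p}Ka_j^{2-p}.
\]
Define $f_0=f$ and $f_{j+1}=(S_{t_j}f_j-k_j)_+$. We claim that $\|f_j\|_q\le a_j$ for all $j$. If this holds for some $j$, then the set $\{S_{t_j}f_j>k_j\}$ has measure at most $(a_j/k_j)^q=2^qm$. Lemmas~\ref{lem:BC} and~\ref{lem:sub}(a) then give
\[
\|f_{j+1}\|_q^{p-1}\le K\frac{2a_j}{(2-p)t_j}=a_{j+1}^{p-1},
\]
which proves the claim. By \eqref{comp} and induction,
\[
S_{t_0+\dots+t_j}f\le k_0+\dots+k_j+f_{j+1}\le1+f_{j+1}.
\]
Since $p<2$, the sum $t=\sum_jt_j$ is finite and equals $CKm^{1/\sigma'}$. By \eqref{comp} again, $\|(S_tf-1)_+\|_q\le a_{j+1}$ for all $j$. Hence $S_tf\le1$.

To prove \eqref{s2}, suppose that $Aw\le g$ in $E$ and $v(E)\le m$. Let $b=(q+p-2)/p$, and for $\delta>0$ put
\[
\phi_\delta=(w+\delta)^{q-1}-\delta^{q-1},\qquad h_\delta=(w+\delta)^b-\delta^b.
\]
Both functions lie in $V_E$, and by the chain rule $\cE(w,\phi_\delta)=(q-1)b^{-p}\cE(h_\delta)$. Therefore
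\[
\|h_\delta\|_{\sigma p}^p\le CM_\sigma(m)\int g\phi_\delta\,dv.
\]
Let $\delta\to0$ and note that $b\sigma p=q$. By H\"older's inequality, $\|w\|_q^{q+p-2}\le CM_\sigma(m)\|g\|_q\|w\|_q^{q-1}$, which gives \eqref{s2}.

To prove \eqref{s3}, let $t>T_q(2^qm)$. Take $h\in V$ with $0\le h\le1$ and $0<\mu=v(\{h>0\})\le m$. Put $\lambda=2(m/\mu)^{1/q}\ge2$. Then $\|\lambda h\|_q^q\le2^qm$, so $S_t(\lambda h)\le1$. By \eqref{scale}, $S_{\lambda^{p-2}t}h\le1/2$, and \eqref{move} yields
\[
v(\{h=1\})\le4\lambda^{p-2}t\,\cE(h)\le4tm^{-1/\sigma'}\mu^{1/\sigma'}\cE(h).
\]
Now apply Lemma~\ref{lem:trunc}.

To prove \eqref{s4}, let $t>T_1(2m)$, and suppose that $Aw\le g$ in $E$ with $v(E)\le m$ and $w\neq0$. Replacing $(w,g)$ by $(\lambda w,\lambda^{p-1}g)$, we may assume that $\|w\|_1=2m$. Then $S_tw\le1$, and Lemma~\ref{lem:sub}(b) gives
\[
2m\le\int_ES_tw\,dv+t\|g\|_1\le m+t\|g\|_1.
\]
Thus $\|w\|_1^{p-1}=(2m)^{p-1}\le2^{p-1}m^{p-2}t\|g\|_1$.

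\subsection{The case $p>2$}
We show that
\[
2^{1-p}K_\infty(2^{-q}m)\le T_q(m)\le\frac{2^{p-1}}{p-2}K_\infty(2^qm).
\]
Take $f$ as in \eqref{data}, and suppose that $L=\|S_tf\|_\infty>1$. The set $\{S_tf>1/2\}$ has measure at most $2^qm$. By Lemma~\ref{lem:sub}(a) and the pointwise bound in Lemma~\ref{lem:BC},
\[
(L/2)^{p-1}\le(L-1/2)^{p-1}\le K_\infty(2^qm)\frac{L}{(p-2)t}.
\]
Since $L^{p-2}>1$, this forces $t\le2^{p-1}K_\infty(2^qm)/(p-2)$. The upper bound follows.

For the lower bound, let $t>T_q(m)$, and suppose that $Aw\le g$ in $E$ with $v(E)\le2^{-q}m$ and $w\ne0$. By homogeneity we may assume that $\|w\|_\infty=2$. Then $\|w\|_q^q\le m$, so $S_tw\le1$. Lemma~\ref{lem:sub}(b) gives $1\le t\|g\|_\infty$, that is, $\|w\|_\infty^{p-1}\le2^{p-1}t\|g\|_\infty$.

\subsection{The case $p=2$}
Now $S_t$ is a linear, symmetric, sub-Markovian semigroup. Interpolation with the $L^\infty$ contraction shows that $T_q(m)$ is non-increasing in $q$. Suppose that $n$ is a positive integer and $\|S_t\|_{n\to\infty}\le m^{-1/n}$. By duality and the Riesz--Thorin theorem, $\|S_t\|_{a\to b}\le m^{-1/n}$ whenever $1/a-1/b=1/n$. Composing $n$ of these bounds gives $\|S_{nt}\|_{1\to\infty}\le1/m$. Hence
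\[
T_q(m)\le T_1(m)\le\lceil q\rceil\,T_q(m).
\]
It therefore suffices to prove that $\Gamma(m)\le T_2(m)$ and $T_8(m/C)\le2\Gamma(m)$.

Let $w,\lambda$ be as in the definition of $\Gamma$, and let $t>T_2(m)$. Then
\[
\frac d{ds}\big(e^{\lambda s}S_sw\big)=e^{\lambda s}S_s(\lambda w-Aw)\ge-\lambda e^{\lambda s}.
\]
Integrating, we get $1+w\le e^{\lambda t}(1+S_tw)\le e^{\lambda t}(1+m^{-1/2}\|w\|_2)$. Thus $\Gamma(m)\le T_2(m)$.

Next let $\theta>\Gamma(m)$ and $0<v(E)\le m$. Put $h=\sup_{s>0}S_s\chi_E$, so that $0\le h\le1$. Stein's maximal theorem for symmetric sub-Markovian semigroups \cite[Chapter III]{Stein} gives $\|h\|_2\le C\|\chi_E\|_2$, with an absolute constant. For $\lambda>0$ define
\[
w=\int_0^{2\theta}\lambda e^{\lambda s}S_sh\,ds.
\]
Then $0\le w\in\dom A\cap L^\infty$, $\|w\|_2\le Ce^{2\lambda\theta}v(E)^{1/2}$, and
\[
Aw=\lambda h-\lambda e^{2\lambda\theta}S_{2\theta}h+\lambda w\le\lambda(1+w).
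\]
For $0<s<2\theta$ we have $S_sh\ge S_sS_{2\theta-s}\chi_E=S_{2\theta}\chi_E$. Since also $S_{2\theta}\chi_E\le1$, it follows that $1+w\ge e^{2\lambda\theta}S_{2\theta}\chi_E$. So \eqref{gamma} gives
\[
\|S_{2\theta}\chi_E\|_\infty\le e^{-\lambda\theta}+Ce^{\lambda\theta}(v(E)/m)^{1/2}.
\]
Choosing $e^{-\lambda\theta}=\frac12(v(E)/m)^{1/4}$, we obtain $\|S_{2\theta}\chi_E\|_\infty\le C(v(E)/m)^{1/4}$.

Finally, take $f$ as in \eqref{data} with $q=8$. Then $v(\{f>2^j\})\le2^{-8j}m$ and
\[
f\le\min\{f,1\}+\sum_{j\ge0}2^j\chi_{\{f>2^j\}}.
\]
Hence $\|S_{2\theta}f\|_\infty\le1+C\sum_{j\geq0}2^{-j}\le C$. By linearity, $T_8(m/C)\le2\theta$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Estimates for differences of solutions}\label{sec:lip}

We first isolate a De Giorgi iteration, which will be used twice.

\begin{lem}\label{lem:DG}
Let $\rho,\sigma>1$ and $q\ge1$ satisfy $\kappa=q+\sigma'(\rho-2)>0$. Let $f,\tilde f\in L^1_v\cap L^\infty$, $w(t)=S_tf-S_t\tilde f$ and $a=\|f-\tilde f\|_q$. Suppose that there exist $B>0$ and $k_*\ge0$ such that, for every $k>k_*$, the function $z=(w-k)_+$ satisfies
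\begin{equation}\label{energy}
\|z\|_{\sigma\rho}^\rho\le B\Big(-\frac d{dt}\|z\|_2^2+\frac1t\|z\|_2^2\Big)\qquad\text{for a.e.\ }t>0.
\end{equation}
Then $\|w(t)_+\|_\infty\le CR(t)$ for all $t>0$, where $R(t)=k_*+\big((B/t)^{\sigma'}a^q\big)^{1/\kappa}$.
\end{lem}

\begin{proof}
Let $\varepsilon=2^{-1-\sigma'/\kappa}$. Fix $t>0$, put $H=\|w(t/2)_+\|_\infty$, and suppose that $\varepsilon H>2k_*$. For $j\ge0$ let
\[
k_j=\varepsilon H(1-2^{-j-1}),\quad t_j=t(1-2^{-j-1}),\quad z_j=(w-k_j)_+,\quad Y_j=H^{-2}\|z_j(t_j)\|_2^2.
\]
By \eqref{comp}, $\|z_j\|_2$ is non-increasing in time, and $w\le H$ after time $t/2$. Integrating \eqref{energy} over $(t_j,t_{j+1})$, we find $s$ in this interval with
\[
\|z_j(s)\|_{\sigma\rho}^\rho\le2^{j+3}BH^2Y_j/t.
\]
Since $k_{j+1}-k_j=\varepsilon H2^{-j-2}$, Chebyshev's inequality gives
\[
Y_{j+1}\le v(\{w(s)>k_{j+1}\})\le(\Lambda b^jY_j)^\sigma,\qquad b=2^{\rho+1},\quad\Lambda=CBH^{2-\rho}/t.
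\]
By induction, $Y_j\le b^{-\sigma'j}Y_0$ for all $j$, provided that $\Lambda^\sigma Y_0^{\sigma-1}\le b^{-\sigma'}$. Now
\[
Y_0\le v(\{w(t/2)>\varepsilon H/2\})\le\big(2a/(\varepsilon H)\big)^q,
\]
so this condition holds if $H^\kappa\ge C(B/t)^{\sigma'}a^q$. In that case $Y_j\to0$, and hence $w(t)\le\varepsilon H$.

We have shown that either $w(t)\le\varepsilon H$ or $H\le CR(t)$. In both cases
\[
\|w(t)_+\|_\infty\le\varepsilon\|w(t/2)_+\|_\infty+CR(t).
\]
Since $\varepsilon R(t/2)\le R(t)/2$ and $w$ is bounded, iterating this inequality proves the lemma.
\end{proof}

For $p<2$, the difference of two solutions $u,\tilde u$ dissipates a quadratic energy with weight $(|Du|+|D\tilde u|)^{p-2}$. We have no lower bound for this weight. Nevertheless, a Caccioppoli inequality shows that the quadratic energy satisfies an $L^2$ Sobolev inequality with the same gain $\sigma$. For Sobolev inequalities with the weight $|\nabla u|^{p-2}$ in the Euclidean elliptic setting, see \cite{DS}.

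\begin{prop}\label{prop:lip}
Let $1<p<2$, $\sigma>1$ and $0<m\le\infty$, and suppose that $M=M_\sigma(m)<\infty$. If $1\le q<\infty$, $f,\tilde f\in L^q_v$ and $|f|,|\tilde f|\le L$, then for all $t>0$,
\[
\|S_tf-S_t\tilde f\|_\infty\le C\Big(m^{-1/q}+\big(ML^{2-p}/t\big)^{\sigma'/q}\Big)\|f-\tilde f\|_q.
\]
\end{prop}

\begin{proof}
We may assume that $f,\tilde f\in L^1_v$. Let $u,\tilde u$ be the two solutions; both are bounded by $L$. Let $k>k_*=m^{-1/q}\|f-\tilde f\|_q$ and $z=(u-\tilde u-k)_+$. Then $v(\{z>0\})\le m$. At a fixed time $t$, put
\[
G=|Du|+|D\tilde u|,\qquad I=\int_\Omega G^pz^2\,dx,\qquad J=\int_{\{G>0\}}G^{p-2}|Dz|^2\,dx.
\]
Both integrals are finite, since $z$ is bounded and $|Dz|\le G$. The elementary inequality
\[
(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta)\cdot(\xi-\eta)\ge(p-1)(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2
\]
shows that, for a.e.\ $t$,
\begin{equation}\label{J}
-\frac d{dt}\|z\|_2^2=2\cE(u,z)-2\cE(\tilde u,z)\ge2(p-1)J.
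\end{equation}

To estimate $I$, use the test function $uz^2\in V$ in the definition of $Au$. By Lemma~\ref{lem:BC} with $s=\infty$ and the Cauchy--Schwarz inequality,
\begin{align*}
\int|Du|^pz^2\,dx&=\int uz^2Au\,dv-2\int uz|Du|^{p-2}Du\cdot Dz\,dx\\
&\le\frac{2L^2}{(2-p)t}\|z\|_2^2+2L\int G^{p-1}z|Dz|\,dx
\le\frac{CL^2}t\|z\|_2^2+2LI^{1/2}J^{1/2}.
\end{align*}
The same bound holds for $\tilde u$. Adding the two and using Young's inequality, we get
\begin{equation}\label{I}
I\le CL^2\big(J+t^{-1}\|z\|_2^2\big).
\end{equation}

Since $2/p>1$ and $z$ is bounded, $z^{2/p}\in V$. The definition of $M$, H\"older's inequality and \eqref{I} give
\begin{align*}
\|z\|_{2\sigma}^2=\|z^{2/p}\|_{\sigma p}^p&\le CM\int z^{2-p}|Dz|^p\,dx\\
&\le CMJ^{p/2}I^{1-p/2}\le CML^{2-p}\big(J+t^{-1}\|z\|_2^2\big).
\end{align*}
Together with \eqref{J}, this is \eqref{energy} with $\rho=2$ and $B=CML^{2-p}$. Here $\kappa=q$, so Lemma~\ref{lem:DG} gives the required bound for $(u-\tilde u)_+$. Exchanging $f$ and $\tilde f$ completes the proof.
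\end{proof}

\section{Ultracontractive bounds and the Sobolev inequality}\label{sec:equiv}

\subsection{Boundedness without a rate}
We prove Theorem~\ref{thm:qual}. By Theorem~\ref{thm:main}, (ii) says that $T_q(m)<\infty$ for some $m$. This implies (i), by \eqref{dict} with $k$ large.

Conversely, suppose that $T_q\equiv\infty$. By \eqref{dict}, for each $j\ge1$ there is $f_j\ge0$ with $\|f_j\|_q\le2^{-j}$ and $\|S_jf_j\|_\infty>j$. Let $f=\sum_jf_j\in L^q_v$. For every $t>0$ and $j\ge t$,
\[
\|S_tf\|_\infty\ge\|S_jf\|_\infty\ge\|S_jf_j\|_\infty>j.
\]
Thus (i) fails.

Now let $p<2$ and $\sigma=q/(q+p-2)$. Clearly (iii) implies (i). Suppose that $T_q(m)<\infty$, and fix $t>0$ and $f_0\in L^q_v$. Choose $k>0$ so small that $k^{2-p}T_q(m)<t/2$, and let $a=km^{1/q}$. Choose $\ell>0$ with $\|(|f_0|-\ell)_+\|_q\le a/2$. If $\|f-f_0\|_q\le a/2$, then $\|(|f|-\ell)_+\|_q\le a$. So by \eqref{comp} and \eqref{dict},
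\[
|S_{t/2}f|\le\ell+S_{t/2}\big((|f|-\ell)_+\big)\le\ell+k.
\]
By \eqref{s3}, $M_\sigma(2^{-q}m)<\infty$. Apply Proposition~\ref{prop:lip} on the time interval $[t/2,t]$ with $L=\ell+k$. Since $S_{t/2}$ is a contraction on $L^q_v$, the map $S_t:L^q_v\to L^\infty$ is Lipschitz on the ball $\|f-f_0\|_q\le a/2$. This proves (iii).

Finally, if also $q>1$, then (ii) says that $M_\sigma(m)<\infty$ for some $m$. Suppose that this holds. Given $f\in V$ with $0<\|f\|_p<\infty$, let $k=m^{-1/p}\|f\|_p$. Then $v(\{|f|>k\})\le m$, so
\[
\|(|f|-k)_+\|_{\sigma p}^p\le M_\sigma(m)\cE(f),\qquad
\|\min\{|f|,k\}\|_{\sigma p}^p\le m^{-1/\sigma'}\|f\|_p^p.
\]
This gives (iv). Conversely, assume (iv) and choose $m$ with $Bm^{1/\sigma'}\le1/2$. If $f\in V$ is bounded and $v(\{f\ne0\})\le m$, then $\|f\|_p^p\le m^{1/\sigma'}\|f\|_{\sigma p}^p<\infty$. Hence $\|f\|_{\sigma p}^p\le2B\cE(f)$. By truncation, $M_\sigma(m)\le2B$.\qed

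\subsection{Power rates and extinction}
We prove Theorem~\ref{thm:equiv}. Write $M=M_\sigma(\infty)$. Admissible pairs exist, so (iii) implies (ii). Taking $\tilde f=0$ shows that (iv), for one pair, implies (ii) with the same $B$.

\smallskip
(ii)$\Rightarrow$(i). Let $h\in V$ with $0\le h\le1$ and $0<\mu=v(\{h>0\})<\infty$. With $\varepsilon_0$ as in Lemma~\ref{lem:trunc}, put $t=(2/\varepsilon_0)^{1/\beta}B\mu^{1/\sigma'}$. Then \eqref{qr} gives
\[
\|S_th\|_r\le\tfrac12\varepsilon_0\,\mu^{\gamma/q-\beta/\sigma'}=\tfrac12\varepsilon_0\,\mu^{1/r}.
\]
Whether $r$ is finite or infinite, it follows that $v(\{S_th>1/2\})\le\varepsilon_0\mu$. By \eqref{move} and Lemma~\ref{lem:trunc}, $M\le CB$.

\smallskip
(i)$\Leftrightarrow$(v), when $q_c>1$. In this case $p<2$ and $\Theta_{q_c}(m)=m^{1/\sigma'}M_\sigma(m)$. If $M<\infty$, Theorem~\ref{thm:main} gives $T_{q_c}(m)\le CMm^{1/\sigma'}$. The threshold in \eqref{dict} is then at most $CMa^{2-p}$ for every $k>0$. Hence there is $C_0=C_0(p,\sigma)$ such that
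\begin{equation}\label{ext}
S_tf=0\qquad\text{for }t\ge C_0M\|f\|_{q_c}^{2-p}.
\end{equation}

Conversely, assume (v). Then there is $j\ge1$ such that $S_jf=0$ whenever $\|f\|_{q_c}\le2^{-j}$. Otherwise we could choose $f_j\ge0$ with $\|f_j\|_{q_c}\le2^{-j}$ and $S_jf_j\ne0$, and the solution with datum $\sum_jf_j$ would never vanish. By \eqref{scale}, $T_{q_c}(m)\le j2^{j(2-p)}m^{1/\sigma'}$ for all $m$. So $\sup_{m<\infty}M_\sigma(m)<\infty$ by \eqref{s3}. Applying this to $(|f|-1/n)_+$ for $f\in V$ and letting $n\to\infty$, we get $M<\infty$.

\smallskip
(i)$\Rightarrow$(iii). First let $q_c<q<r$. For $f\in L^1_v\cap L^\infty$, $k>0$ and $z=(S_tf-k)_+$,
\[
-\frac d{dt}\|z\|_2^2=2\cE(z)\ge M^{-1}\|z\|_{\sigma p}^p.
\]
Apply Lemma~\ref{lem:DG} to $\pm f$, with $\tilde f=0$, $\rho=p$ and $k_*=0$. Since $\kappa=q-q_c$, this gives \eqref{qr} for $r=\infty$ with $B=CM$. The case $r<\infty$ follows from $\|S_tf\|_r\le\|S_tf\|_\infty^{1-q/r}\|f\|_q^{q/r}$.

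Now let $r<q<q_c$, so that $q_c>1$. We may assume that $f\ge0$ and $a=\|f\|_q>0$. Define $k$ by $k^{q-q_c}=(C_0M/t)^{\sigma'}a^q$, and let $\tilde f=\min\{f,k\}$. Then
\[
C_0M\|\tilde f\|_{q_c}^{2-p}\le C_0M(k^{q_c-q}a^q)^{1/\sigma'}=t,
\]
so $S_t\tilde f=0$ by \eqref{ext}. By \eqref{comp},
\[
\|S_tf\|_r\le\|(f-k)_+\|_r\le k^{1-q/r}a^{q/r}=(C_0M/t)^\beta a^\gamma.
\]

\smallskip
(i)$\Rightarrow$(iv), for every admissible pair $(q,\infty)$. By what we have just proved, $|S_{t/2}f|$ and $|S_{t/2}\tilde f|$ are bounded by $L=(CM/t)^\beta(\|f\|_q+\|\tilde f\|_q)^\gamma$. Proposition~\ref{prop:lip} with $m=\infty$, applied on $[t/2,t]$, gives
\[
\|S_tf-S_t\tilde f\|_\infty\le C(M/t)^{\sigma'/q}L^{q_c/q}\|f-\tilde f\|_q.
\]
By \eqref{exp} with $r=\infty$, we have $(\sigma'+\beta q_c)/q=\beta$ and $\gamma q_c/q=\gamma-1$. So this is \eqref{lip} with $B=CM$. The comparability of the best constants has been established along the way.\qed

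\section{Examples}\label{sec:ex}

In the following examples $N\ge3$, $v=1$, $\Omega$ is a bounded domain, and \eqref{cms} holds. Functions in $V$ belong to $W^{1,p}_{loc}(\Omega)$, and $D=\sqrt Q\nabla$.

\begin{example}\label{ex1}
\emph{Ultracontractivity without gain.} Let $p>2$, $\Omega=(0,1)^N$ and $Q=\diag(x_1^2,1,\dots,1)$. The Poincar\'e inequality in the variable $x_2$ gives $M_1(\infty)<\infty$. For $\phi\in C^{0,1}_c(\Omega)$ and $0<\delta<1$, replace $\phi$ by $\phi(x_1/\delta,x_2,\dots,x_N)$. This multiplies $\cE(\phi)$, each $\|\phi\|_s^s$ and the measure of the support by $\delta$. Hence
\begin{equation}\label{profile}
M_1(m)=M_1(\infty)\in(0,\infty),\qquad M_\sigma(m)=\infty\qquad(m>0,\ \sigma>1).
\end{equation}

On the other hand, $\psi=e-e^{x_2}$ satisfies $0<\psi<2$ and
\[
-\dv(|\sqrt Q\nabla\psi|^{p-2}Q\nabla\psi)=(p-1)e^{(p-1)x_2}\ge p-1.
\]
Suppose that $Aw\le\chi_E$ in $E$. Approximating $w$ by functions in $C^{0,1}_c(\Omega)$ shows that $\phi=(w-\psi)_+\in V_E$. Testing both inequalities with $\phi$ and using monotonicity gives $(p-1)\int\phi\,dx\le\int\phi\,dx$. So $\phi=0$, and $K_\infty(m)\le2^{p-1}$ for all $m$. By Theorem~\ref{thm:main} and \eqref{dict},
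\[
\|S_tf\|_\infty\le Ct^{-1/(p-2)}\qquad\text{for all }f\in L^1(\Omega).
\]
\end{example}

\begin{example}
\emph{The same Sobolev constants without ultracontractivity.} Let $p>2$, let $\Omega$ be the unit ball, and let $Q=|x|^2I$. The identity
\[
N\int|\phi|^p\,dx=-p\int|\phi|^{p-2}\phi\;x\cdot\nabla\phi\,dx
\]
gives $M_1(\infty)\le(p/N)^p$. The dilations $\phi(x/\delta)$ show that \eqref{profile} holds again. After multiplying the matrix in one of the two examples by a constant in $(0,1]$, which only rescales time, all the constants $M_\sigma(m)$, $\sigma\ge1$, agree with those of Example~\ref{ex1}.

For $\delta>0$ let
\[
U_\delta=\frac12\log\frac{1+\delta}{|x|^2+\delta},\qquad\eta=\frac{|x|^2}{|x|^2+\delta}.
\]
Then $U_\delta\in\dom A$ and $AU_\delta=\dv(\eta^{p-1}x)\in[0,N+2p]$. The set $\{U_\delta>k\}$ lies in $\{|x|<e^{-k}\}$, while $\|U_\delta\|_\infty\to\infty$ as $\delta\to0$. By Lemma~\ref{lem:sub}(a), $K_\infty\equiv\infty$. By Theorem~\ref{thm:qual}, for each $q<\infty$ some solution with $L^q$ data is unbounded at all times.
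\end{example}

\begin{example}
\emph{The endpoint $q_c=1$} (cf.\ \cite{Vaz}). Let $\Omega$ be the unit ball, $Q=I$ and $p=2N/(N+1)$. The classical Sobolev inequality is \eqref{sob} with $\sigma=N/(N-p)=1/(p-1)$, so $q_c=1$. Let $U_\delta=(\delta+|x|^{p'})^{-N/p'}$. A computation gives
\[
-\dv(|\nabla U_\delta|^{p-2}\nabla U_\delta)=N^{p-1}\dv(U_\delta x).
\]
The right-hand side is bounded and non-negative, and its integral over $\Omega$ is bounded independently of $\delta$. For fixed $k>1$, the function $(U_\delta-k)_+$ is supported in $\{|x|\le k^{-1/N}\}$. Its $L^1$ norm tends to infinity as $\delta\to0$, because $U_\delta\uparrow|x|^{-N}$. Hence $K_1\equiv\infty$. By Theorem~\ref{thm:qual}, some solution with $L^1$ data is never bounded, and in particular never vanishes.
\end{example}

\end{document}
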